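\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\Cond}{\mathbf{C}}
\newcommand{\wg}{\mathfrak{g}}
\newcommand{\bj}{\mathrm{j}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
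\newcommand{\half}{\tfrac12}

\title[Non-archimedean Weight Functions: A Short Proof]{Non-archimedean Weight Functions in the Generalized Motohashi Formula: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Wu's bounds for the non-archimedean dual weight in Kwan's reciprocity formula, for every generic tempered representation of $\PGL_3$ in odd residual characteristic. One integral formula covers the split, unramified and ramified cases. Adding three tame twists to the family cancels the degenerate stationary points, so no exceptional set of characters occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}

Kwan's formula \cite{Kw24} expresses a $\PGL_2$ average of $L(1/2,\Pi\times\pi)$, for a fixed $\Pi$ on $\PGL_3$, as a mixed moment over Hecke characters $\chi$. In Wu's adelic version \cite{Wu23}, a Whittaker function $W$ of a local component of $\Pi$ produces a weight $h(\pi)$ on the first side and a dual weight $\widetilde h(\chi)$ on the second. The sequel \cite{Wu25} estimates $\widetilde h$ at a finite place when $h$ selects a short family. We reprove these estimates by a shorter argument, which also improves them.

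Let $\F$ be a non-archimedean local field of characteristic $0$ whose residue field has odd cardinality $q$. Write $\cond(\cdot)$ for conductor exponents and $\Cond(\cdot)=q^{\cond(\cdot)}$. As in \cite[\S 4.4]{Wu25}, the normalized unramified dual weight and its Taylor coefficients are
\[
\widetilde H(|\cdot|^s)=\frac{\widetilde h(|\cdot|^s)}{L(\half-s,\widetilde\Pi)\,\zeta_\F(\half+s)}=\sum_{k\ge0}\widetilde H(k;s_0)(s-s_0)^k .
\]

\begin{theorem}\label{thm:main}
Let $\Pi$ be a generic tempered irreducible representation of $\PGL_3(\F)$. Let $\pi_0$ be a generic unitary irreducible representation of $\PGL_2(\F)$ with $c:=\cond(\pi_0)>1$. Put $n=\lfloor c/2\rfloor$, $N=\lceil c/2\rceil$ and $\delta=N-n$. There is a smooth Whittaker function $W$ of $\Pi$ with the following properties, in which the implied constants are absolute.
\begin{enumerate}
\item We have $h(\pi)\ge0$ for all unitary $\pi$, and $h(\pi_0)>0$.
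\item For every unitary character $\chi$ of $\F^\times$,
\[
h(\pi_0)^{-1}\,\widetilde h(\chi)\ll\max\bigl(\Cond(\Pi)^2,q^{\delta/2}\bigr)\cdot\id_{\cond(\chi)\le\max(n,\,3\cond(\Pi))}.
\]
\item For every $k\ge0$,
\begin{align*}
h(\pi_0)^{-1}\widetilde H(k;\half)&\ll q^N(\log q)^k,\\
h(\pi_0)^{-1}\widetilde H(k;-\half)&\ll(1+\cond(\Pi))\,q^N\bigl(\log\max(\Cond(\pi_0),\Cond(\Pi)^2)\bigr)^k .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:compare}
In \cite[Theorem 1.2]{Wu25} the bound in (2) is $\Cond(\Pi)^{2+\epsilon}$ on the range $\cond(\chi)\le\max(n,6\cond(\Pi))$, with a further factor $q^{1/2}$ on an exceptional set of characters of conductor exponent $c/2$. The bound in (3) is $\Cond(\Pi)^{4+\epsilon}q^{N+\epsilon}$. That theorem is presented as a summary of Propositions 5.13, 5.16, 6.10 and 6.12 of \cite{Wu25}, whose constants may depend on $k$. Our test function satisfies the bounds of all four. Theorem \ref{thm:main} also implies the summary as printed, except at two points where the summary says more than those propositions.
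\begin{itemize}
\item[(a)] For unramified $\Pi$ and odd $c$, the printed (2) omits the factor $q^{1/2}$ that results from \cite[Lemma 3.15 and Proposition 6.10]{Wu25}.
\item[(b)] At $-1/2$ with $k\ge1$, the printed (3) has $q^\epsilon$ where the propositions have $\Cond(\pi_0)^\epsilon$.
\end{itemize}
We do not prove these two printed claims. Appendix \ref{app} shows that no choice of $W$ achieves them: the first fails for large $q$, and the second fails for $k=1$ and large $c$.
\end{remark}

\begin{remark}
The test function attached to a single representation is that of \cite{Wu25}, and goes back to Nelson \cite{Ne19} for the principal series. The idea of transforming the radial variable first is also from \cite{Wu25}: Lemma \ref{lem:dup} is a Mellin form of Corollaries 5.4 and 6.3 there. For $\F=\mathbb Q_p$ and $\Pi=\id\boxplus\id\boxplus\id$, the closest earlier computations are those of Petrow--Young \cite{PY23} and Hu--Petrow--Young \cite{HPY25}. For odd $c$, our family is the pair of representations used in \cite{HPY25}; compare Yang \cite{Ya26}. We have not seen tame twists used elsewhere to remove the exceptional characters.
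\end{remark}

\subsection{Notation and Convention}

Let $\vO,\vP,\varpi,v$ be the valuation ring, its maximal ideal, a uniformizer and the valuation of $\F$. The additive character $\psi$ has conductor $\vO$ and is omitted from gamma factors. The measure $\mathrm dx$ gives $\vO$ mass $1$, and $\mathrm d^\times x=\zeta\ud x/|x|$ with $\zeta=(1-q^{-1})^{-1}$. We put
\[
S_j=\varpi^{-j}\vO^\times,\qquad \ell=\max(\cond(\Pi),1).
\]
The letter $\xi$ always denotes a character of $\vO^\times$, extended by $\xi(\varpi)=1$.

For a generic unitary representation $\pi$ of $\PGL_2(\F)$, the Bessel function $\bj_\pi$ is defined by the stable integral
\[
\int_\F W'\left(\begin{pmatrix}&-y\\1&\end{pmatrix}\begin{pmatrix}1&x\\&1\end{pmatrix}\right)\psi(-x)\ud x=\bj_\pi(y)W'(1),
\]
where $W'$ runs over the Whittaker model of $\pi$. It is real, and is unchanged when $(\pi,\psi)$ is replaced by $(\widetilde\pi,\psi^{-1})$. Non-generic representations have weight $0$.

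We start from the same description of the weights as \cite{Wu25}, namely \cite[Theorems 1.3 and 1.4]{Wu23}. Each $W$ determines a \emph{test function} $H(y)=|y|^{1/2}A(y)$ on $\F^\times$ with extended Voronoi transform $|t|^{1/2}B(t)$, and
\begin{equation}\label{eq:weights}
h(\pi)=\int_{\F^\times}H(y)\bj_\pi(y)\frac{\mathrm d^\times y}{|y|},\qquad
\widetilde h(\chi)=\int_{\F^\times}\psi(-t)B(t)\chi^{-1}(t)\ud^\times t .
\end{equation}
The last integral converges absolutely for unitary $\chi$. The function $B$ is characterized by
\begin{equation}\label{eq:voronoi}
\int_{\GL_3(\F)}\Phi(g)M(g)B(\det g)|\det g|^{3/2}\ud^\times g=\int_{\GL_3(\F)}\widehat\Phi(g)M(g^{-1})A(\det g)|\det g|^{3/2}\ud^\times g
\end{equation}
for all smooth matrix coefficients $M$ of $\Pi$ and all $\Phi\in C_c^\infty(\Mat_3(\F))$, where $\widehat\Phi(g)=\int\Phi(x)\psi(\Tr xg)\ud x$.

For every $f\in C_c^\infty(\PGL_2(\F))$ the Bessel orbital integral
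\begin{equation}\label{eq:orbital}
H(y)=\int_{\F^2}f\begin{pmatrix}x_1&x_1x_2-y\\1&x_2\end{pmatrix}\psi(-x_1-x_2)\ud x_1\ud x_2
\end{equation}
is a test function \cite[(6.16)]{Wu23}. Its weight is the value of the Bessel distribution at $f$ \cite{Ba97}. Hence $h\ge0$ if $f=\phi^**\phi$, in which case we say that $H$ is \emph{of positive type}.

Finally we write
\[
A_i(\xi)=\int_{S_i}A(y)\xi(y)\ud^\times y,\qquad B_j(\xi)=\int_{S_j}B(t)\xi^{-1}(t)\ud^\times t .
\]

\subsection{Outline of Proof}

The representation $\pi_0$ comes from a character $\beta$ of a quadratic algebra $\F[\theta]$ with $\theta^2=d$. Our $H$ is a sum of at most four (truncated) Bessel functions. For each $\xi$ at most one coefficient $A_i(\xi)$ is non-zero, so we can divide $B$ according to $\cond(\xi)$.

For $\cond(\xi)\ge2\ell$ the gamma factor of $\Pi\otimes\xi$ does not depend on $\Pi$. These characters add up to the single integral \eqref{eq:key}, which one translation argument localizes. It remains to estimate a one-variable integral of $\beta(1+\theta x)\chi^2(x)$, and we do so by Weyl differencing. The finitely many other $\xi$ are estimated trivially, unless $c=2$ and $\Pi$ is unramified. In that case we need Deligne's theorem, as does \cite{Wu25}.

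The stationary points of $\beta(1+\theta x)\chi^2(x)$ degenerate where $u=(1+\theta x)/(1-\theta x)$ satisfies $u^2\equiv-1$. This is the source of the exceptional characters in \cite{PY23,HPY25,Wu25}. A further range, $u\equiv-1$, takes separate work in \cite{Wu25}. We avoid both. If $\nu_0$ is tame and $\nu_0(-1)=-1$, then summing over four twists of $\beta$ inserts the factor $(1+\nu_0(u))(1+\nu_0(u^2))$, which vanishes in both places. The sum is still of positive type.

\section{Local Weight Transforms}

\subsection{Gauss Integrals}

Put $G_j(\mu)=\int_{S_j}\mu(x)\psi(x)\ud x/|x|$. Recall from \cite[\S23]{BH06} that $\gamma(1-s,\mu^{-1})=\sum_jG_j(\mu)q^{js}$ for large $\Re s$. If $\cond(\mu)=m\ge1$, then $G_j(\mu)=0$ for $j\ne m$, and $|G_m(\mu)|=q^{-m/2}$ for unitary $\mu$. For the trivial character, $\zeta G_j(\id)$ equals $1$, $-1/(q-1)$ or $0$ according as $j\le0$, $j=1$ or $j\ge2$.

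The Weil index $\wg$ is the function on $\F^\times/(\F^\times)^2$ such that
\begin{equation}\label{eq:gaussian}
\int_{\vP^i}\psi(ax^2)\ud x=|a|^{-1/2}\wg(a)\qquad\text{whenever }|a|\ge q^{2i}.
\end{equation}
It is $1$ for even $v(a)$ and a normalized quadratic Gauss sum for odd $v(a)$. Thus $|\wg(a)|=1$, $\wg(a)\wg(-a)=1$, and $u\mapsto\wg(au)/\wg(a)$ is a character of $\vO^\times$ of order at most $2$ depending only on $v(a)$.

If $\cond(\xi)=m\ge2$, there is $\alpha\in S_m$ with
\begin{equation}\label{eq:alpha}
\xi(1+y)=\psi\bigl(-\alpha(y-y^2/2)\bigr)\qquad(y\in\vP^{\lfloor m/2\rfloor}),
\end{equation}
because $1+y\mapsto y-y^2/2$ is a homomorphism modulo $\vP^m$ in this range.

\begin{lemma}\label{lem:dup}
Let $\eta$ be a character of $\F^\times$ trivial on $1+\vP$, and put $\rho(t)=\eta(-t)\wg(t)$. If $\cond(\xi)=m\ge2$, then
\[
\gamma(\half,\xi)^3\int_{S_m}\eta\xi^2(r)\psi(2r)\ud^\times r=\int_{S_m}\rho(t)\psi(t)\xi^{-1}(t)\ud^\times t .
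\]
\end{lemma}

\begin{proof}
Let $R$ be any function invariant under $1+\vP$. Averaging over $1+\vP^{\lceil m/2\rceil}$ restricts the following integral to $x\in\alpha(1+\vP^{\lfloor m/2\rfloor})$. Then \eqref{eq:alpha} and \eqref{eq:gaussian} give
\[
\int_{S_m}R(x)\xi(x)\psi(x)\frac{\mathrm dx}{|x|}=q^{-m/2}R(\alpha)\xi(\alpha)\psi(\alpha)\wg(\alpha/2).
\]
Apply this to $\xi^{-1}$ and $\xi^2$, whose parameters are $-\alpha$ and $2\alpha$. We find $\gamma(\half,\xi)=\xi^{-1}(-\alpha)\psi(-\alpha)\wg(-\alpha/2)$. The two integrals in the lemma are $\zeta q^{-m/2}$ times $\eta\xi^2(\alpha)\psi(2\alpha)\wg(\alpha)$ and $\rho(-\alpha)\gamma(\half,\xi)$ respectively. The claim is therefore $\wg(-\alpha/2)^2\wg(\alpha)=\wg(-\alpha)$, which holds since $\wg(-\alpha/2)^2=\wg(-\alpha)^2$.
\end{proof}

\subsection{The Voronoi Transform}

Write $\gamma(\half+s,\Pi\otimes\xi)=\sum_jg_j(\xi)q^{-js}$ for $\Re s<1/2$. The stability argument in (2) below is that of Jacquet--Shalika \cite{JS85}; see Shen--Wu \cite{SW26} for a finer range. The push-forward by the determinant in (3) is the device of Jiang--Luo \cite{JiL22}.

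\begin{lemma}\label{lem:voronoi}
\begin{enumerate}
\item We have $\sum_j|g_j(\xi)|\ll1$, and $g_j(\xi)=0$ for $j>3\max(\ell,\cond(\xi))$.
\item If $\cond(\xi)\ge2\ell$, or if $\cond(\xi)>\cond(\Pi)=0$, then $\gamma(s,\Pi\otimes\xi)=\gamma(s,\xi)^3$.
\item For every test function, $B_j(\xi)=\sum_ig_{i+j}(\xi)A_i(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By temperedness, $\gamma(\half+s,\Pi\otimes\xi)$ is a monomial in $q^s$ with unimodular coefficient, times at most three factors $(1-aq^{-1/2-s})/(1-\bar aq^{-1/2+s})$ with $|a|\le1$. This bounds $\sum_j|g_j(\xi)|$. The rest comes from the Godement--Jacquet functional equation \cite{GJ72}:
\begin{multline}\label{eq:GJ}
\int\widehat\Phi(g)M(g^{-1})\xi^{-1}(\det g)|\det g|^{3/2-s}\ud^\times g\\
=\gamma(\half+s,\Pi\otimes\xi)\int\Phi(g)M(g)\xi(\det g)|\det g|^{3/2+s}\ud^\times g .
\end{multline}

Let $K=1+\varpi^\ell\Mat_3(\vO)$ and $m=\cond(\xi)$. The newvector of $\Pi$ \cite{JPS81} is fixed by $K$, so we may take $M=1$ on $K$. Take $\Phi=\xi^{-1}(\det)\id_K$. The integral on the right of \eqref{eq:GJ} is then the volume of $K$. The function $\widehat\Phi$ is supported in $\varpi^{-\max(\ell,m)}\Mat_3(\vO)$, which proves (1).

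Suppose $m\ge2\ell$. For $Y\in\varpi^{m-\ell}\Mat_3(\vO)$ we have $1+Y\in K$ and $\xi(\det(1+Y))=\psi(-\alpha\Tr Y)$. Averaging the integral defining $\widehat\Phi(g)$ over $x\mapsto(1+Y)x$ forces $xg\in-\alpha K$. So $\widehat\Phi$ is supported in $-\alpha K$, where $M(g^{-1})=1$ because the central character is trivial. Hence the gamma factor is the same as for $\id\boxplus\id\boxplus\id$, which is $\gamma(s,\xi)^3$. If $\Pi$ is unramified, (2) follows directly from the multiplicativity of gamma factors.

For (3), take $\Phi\in C_c^\infty(\GL_3(\F))$. Integrating over the fibres of $\det$ turns \eqref{eq:voronoi} into $\int B\phi\ud^\times t=\int A\phi'\ud^\times y$. The functions $\phi$ so obtained span $C_c^\infty(\F^\times)$, and \eqref{eq:GJ} expresses the Mellin transform of $\phi'$ through that of $\phi$. For $\phi=\xi^{-1}\id_{S_j}$ it gives $\phi'=\sum_ig_{i+j}(\xi)\,\xi\id_{S_i}$.
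\end{proof}

\section{Local Weight Functions}

\subsection{A Single Representation}

Since $q$ is odd, $\pi_0$ has a \emph{parameter} $(\bL,\beta)$ of one of two kinds \cite[\S\S20, 34]{BH06}, \cite[Theorem 4.7]{JL70}.
\begin{itemize}
\item (Split) $\pi_0$ is the generic constituent of $\chi_0\boxplus\chi_0^{-1}$ with $\cond(\chi_0)=n$. Then $\bL=\F\times\F$ and $\beta(z_1,z_2)=\chi_0(z_1/z_2)$. This includes the complementary series and the twists of the Steinberg representation, for which $n=1$.
\item (Dihedral) $\pi_0$ is supercuspidal, $\bL$ is a quadratic field, and $\beta$ is a unitary character of $\bL^\times$ non-trivial on the elements of norm one. Either $\bL$ is unramified and $c=2\cond(\beta)$, or $\bL$ is ramified, $\cond(\beta)\ge2$ and $c=\cond(\beta)+1$.
\end{itemize}
In both cases $\beta|_{\F^\times}$ is the character $\eta$ attached to $\bL/\F$. There is a number $\lambda$ of modulus $1$, depending only on $\bL$ and $\psi$ and equal to $1$ in the split case, such that
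\begin{equation}\label{eq:JL}
\gamma(s,\pi_0\otimes\xi)=\lambda\,\gamma\bigl(s,\beta\cdot(\xi\circ\Nr),\psi\circ\Tr\bigr).
\end{equation}

Let $\vP_\bL$ be the radical of the maximal order $\vO_\bL$. If $\bL$ is ramified then $\cond(\beta)$ is even, because $1+\vP_\bL^{2i}=(1+\vP^i)(1+\vP_\bL^{2i+1})$ for $i\ge1$ and $\eta$ is tame. So we may always write $\vO_\bL=\vO[\theta]$ with $\theta^2=d\in\vO$ and $v(d)=\delta$, and $\beta$ is trivial on $1+\varpi^n\vO_\bL$.

If $N\ge2$, then $z\mapsto\beta(1+z)$ is a non-trivial additive character of $\varpi^{n-1}\theta\vO_\bL$, trivial on the elements of $\F$. Hence there is $b\in S_n$ with
\begin{equation}\label{eq:b}
\beta(1+y_1+\theta y_2)=\psi(by_2)\qquad(y_1,y_2\in\F,\ y_1+\theta y_2\in\varpi^{n-1}\theta\vO_\bL).
\end{equation}

In the dihedral case put $H_{\pi_0}=\bj_{\pi_0}$ and $\Omega=\bL^\times$. In the split case let $H_{\pi_0}$ equal $\bj_{\pi_0}$ on $\bigcup_{m\ge n}S_{2m}$ and $0$ elsewhere, and put $\Omega=\bigcup_{m\ge n}S_m\times S_m$.

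\begin{lemma}\label{lem:single}
The function $H_{\pi_0}$ is a test function of positive type, and its weight at $\pi_0$ is $\gg q^{-N}$. With the self-dual measure on $\bL$, its coefficients are
\begin{equation}\label{eq:single}
A_i(\xi)=\zeta\lambda\int_{z\in\Omega,\ \Nr z\in S_i}\beta(z)\xi(\Nr z)\psi(\Tr z)\frac{\mathrm dz}{|\Nr z|}\ll q^{-i/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\zeta^{-1}\bj_\pi(xy)$ is the kernel of the Weyl element in the Kirillov model \cite{So84}. So the local functional equation reads
\begin{equation}\label{eq:bessel}
\sum_iq^{is}\int_{S_i}|y|^{-1/2}\bj_\pi(y)\xi(y)\ud^\times y=\zeta\,\gamma(1-s,\pi\otimes\xi^{-1})\qquad(\Re s\text{ large}).
\end{equation}
In the dihedral case \eqref{eq:single} follows from \eqref{eq:JL}, since $\beta^{-1}$ is the Galois conjugate of $\beta$. The coefficient vanishes unless $i=\cond(\pi_0\otimes\xi^{-1})$, and then has modulus $\zeta q^{-i/2}$.

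In the split case we get $A_{2m}(\xi)=\zeta\sum_{i_1+i_2=2m}G_{i_1}(\xi\chi_0)G_{i_2}(\xi\chi_0^{-1})$ for $m\ge n$. If, say, $i_1>m$ and the first factor is non-zero, then both characters have conductor exponent $i_1$ and the second factor vanishes. So only $i_1=i_2=m$ remains, which is \eqref{eq:single}.

The weight at $\pi_0$ is $\int|A|^2\ud^\times y=\sum_{i,\xi}|A_i(\xi)|^2$. It suffices to find $\gg q^N$ characters with a coefficient of modulus at least $q^{-N}$. In the dihedral case every $\xi$ with $\cond(\xi)\le N$ will do, since $\cond(\pi_0\otimes\xi^{-1})\le2N$. In the split case take those with $\cond(\xi)\le n$ and $\cond(\xi\chi_0^{\pm1})=n$. The last condition excludes a proportion at most $2/q$ if $n\ge2$, and at most two non-trivial characters if $n=1$.

It remains to find $f$ in \eqref{eq:orbital}. In the dihedral case let $f(g)=\langle\pi_0(g)e,e\rangle$, where $e=\id_{\vO^\times}$ in the Kirillov model. It is compactly supported, and is a positive multiple of $f^**f$ by Schur orthogonality. The integral over $x_1$ gives a Whittaker function $W'$ with $W'(1)=\zeta$. The integral over $x_2$ then gives $\zeta\,\bj_{\pi_0}$.

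In the split case let $J$ be the image in $\PGL_2(\F)$ of the matrices $(a_{ij})\in\GL_2(\vO)$ with $a_{21}\in\vP^n$. Let $f$ be the unitary character $\chi_0(a_{11}/a_{22})$ of $J$, extended by $0$. It is again a positive multiple of $f^**f$. The matrix in \eqref{eq:orbital} lies in $J$ exactly when $y\in S_{2m}$, $x_1\in S_m$ and $x_2\in y/x_1+\vO$ for some $m\ge n$. The orbital integral is then $\int_{S_m}\chi_0(x^2/y)\psi(x+y/x)\ud x$, whose coefficients are \eqref{eq:single}.
\end{proof}

\subsection{Choice of Test Functions}\label{sec:choice}

If $N=1$, take $H=H_{\pi_0}$ and put $w=1$.

If $N\ge2$, choose a unitary character $\nu_0$ of $\bL^\times$, trivial on $1+\vP_\bL$, with $\nu_0(-1)=-1$. Put $\nu(z)=\nu_0(z/\bar z)$. This character is trivial on $\F^\times(1+\vP_\bL)$. So each $(\bL,\beta\nu^i)$ is the parameter of a unitary representation $\pi_i$ with the same conductor as $\pi_0$. Take
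\[
H=H_{\pi_0}+H_{\pi_1}+H_{\pi_2}+H_{\pi_3},\qquad
w(x)=\sum_{i=0}^3\nu^i(1+\theta x)=\bigl(1+\nu_0(u)\bigr)\bigl(1+\nu_0(u^2)\bigr),
\]
where $u=(1+\theta x)/(1-\theta x)$. We have $u+1=2/(1-\theta x)$ and $u^2+1=2(1+dx^2)/(1-\theta x)^2$. Hence, for $N\ge2$,
\begin{equation}\label{eq:w}
w(x)=0\qquad\text{if }x\notin\vO\text{ or }1+dx^2\in\vP .
\end{equation}

In both cases Lemma \ref{lem:single} gives $h\ge0$ and
\begin{equation}\label{eq:lower}
h(\pi_0)\gg q^{-N},
\end{equation}
which proves Theorem \ref{thm:main} (1).

On $U=\{x\in\vO:1-dx^2\in\vO^\times\}$ put $\varphi(x)=w(x)\beta(1+\theta x)$. There $w(x)$ depends only on $\theta x$ modulo $\vP_\bL$. If $N\ge2$, then \eqref{eq:b} gives
\begin{equation}\label{eq:shift}
\varphi(x+y)=\varphi(x)\,\beta\Bigl(1+\frac{\theta y}{1+\theta x}\Bigr)=\varphi(x)\,\psi\Bigl(\frac{by}{1-dx^2}\Bigr)\qquad(x\in U,\ y\in\vP^{n-1}).
\end{equation}

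\begin{lemma}\label{lem:coeff}
Put $m=\max(\cond(\xi),1)$. For the test function $H$ we have $A_i(\xi)=0$ unless $i=2m$ and $m\ge N$, and $A_{2m}(\xi)\ll q^{-m}$. If $m\ge\max(N,2)$, then
\begin{equation}\label{eq:coeff}
A_{2m}(\xi)=\lambda|d|^{1/2}\int_{S_m}\eta\xi^2(r)\psi(2r)\ud^\times r\int_U\varphi(x)\xi(1-dx^2)\ud x .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is in \eqref{eq:single}. Substitute $z=r(1+\theta x)$ there, so that $\Tr z=2r$, $\Nr z=r^2(1-dx^2)$ and $\mathrm dz=|d|^{1/2}|r|\ud r\ud x$.

Let $N\ge2$. By \eqref{eq:w} only $x\in\vO$ contributes, and then $z\in\Omega$ forces $x\in U$. So every non-zero $A_i(\xi)$ is given by the right side of \eqref{eq:coeff} with $S_{i/2}$ in place of $S_m$. If $\cond(\xi)<N$, then $\xi(1-dx^2)$ is invariant under translation by $\vP^{n-1}$, and the integral over $x$ vanishes by \eqref{eq:shift}. Otherwise $\cond(\eta\xi^2)=m$, and the integral over $r$ vanishes unless $i/2=m$.

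Let $N=1$. Then $\beta$ is tame, so the Gauss integral \eqref{eq:single} vanishes unless $i=2m$. If $m\ge2$, only $r\in S_m$ contributes, and then $\Nr z\in S_{2m}$ means $x\in U$.
\end{proof}

\section{Dual Weight Functions: Stable Part}

By Lemmas \ref{lem:voronoi} (3) and \ref{lem:coeff},
\begin{equation}\label{eq:Bj}
B_j(\xi)=g_{2m+j}(\xi)A_{2m}(\xi),\qquad m=\max(\cond(\xi),1).
\end{equation}
Expand $B=\sum_{j,\xi}B_j(\xi)\,\xi\id_{S_j}$. Let $B^\st$ collect the terms with $\cond(\xi)\ge2\ell$, and $B^\un$ the others. Split $\widetilde h=\widetilde h^\st+\widetilde h^\un$ accordingly.

\subsection{An Integral Formula}

By Lemma \ref{lem:voronoi} (2), a character with $\cond(\xi)=m\ge2\ell$ occurs only on $S_m$, with $B_m(\xi)=\gamma(\half,\xi)^3A_{2m}(\xi)$. So $B^\st$ is supported on the $S_m$ with $m\ge\max(N,2\ell)$. \emph{We assume this inequality throughout the section.}

\begin{lemma}\label{lem:key}
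With $\rho(t)=\eta(-t)\wg(t)$, we have for $t\in S_m$
\begin{equation}\label{eq:key}
\psi(-t)B^\st(t)=\lambda|d|^{1/2}\int_U\varphi(x)\,\rho\bigl(t(1-dx^2)\bigr)\,\psi(-tdx^2)\ud x .
\end{equation}
\begin{enumerate}
\item If $m\le c-2$, the integral may be restricted to $v(x)=m-N$.
\item There is a constant $\kappa$ with $|\kappa|\le4$ such that \eqref{eq:key} equals $\kappa|t|^{-1/2}$ if $m\ge c$, and $\kappa|t|^{-1/2}\psi(b^2/(4dt))$ if $m=c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply both sides by $\psi(t)\xi^{-1}(t)$ and integrate over $S_m$. On the right, substitute $t\mapsto t/(1-dx^2)$. For $\cond(\xi)=m$ the two results agree by \eqref{eq:coeff} and Lemma \ref{lem:dup}. For $\cond(\xi)\ne m$ both vanish, since $\rho$ is tame and $m\ge2$. This proves \eqref{eq:key}.

Put $i=\lceil(m-\delta)/2\rceil$, so that $2i\ge n$ and $i\ge1$. Translating $x$ by $y\in\vP^i$ multiplies the integrand by $e_x(y)\psi(-2tdxy)$, where $e_x(y)=\beta(1+\theta y/(1+\theta x))$. Here $e_x$ is an additive character of $\vP^i$, trivial on $\vP^i\cap\vP^n$. So the coset $x+\vP^i$ contributes only if $e_x(y)=\psi(2tdxy)$ on $\vP^i$.

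If $m\le c-2$, then $i<n$, and $e_x$ is non-trivial on $\vP^{n-1}$ by \eqref{eq:shift}. Thus $|tdx|=q^n$, that is $v(x)=m-N$. As $m-N<i$, this condition defines a union of cosets of $\vP^i$, and (1) follows.

If $m\ge c-1$, then $i\ge n$ and $e_x$ is trivial. Thus $v(x)\ge\lfloor(m-\delta)/2\rfloor$. For $m\ge c$ we may therefore integrate over $\vP^n$, where $\varphi=w(0)$. For $m=c-1$ we have $N\ge2$ and may integrate over $\vP^{n-1}$, where $\varphi(x)=w(0)\psi(bx)$. In both cases $dx^2\in\vP$. Completing the square and using \eqref{eq:gaussian}, we obtain (2) with
\[
\kappa=w(0)\,\lambda\,\eta(-t)\,\wg(t)\wg(-dt).
\]
This does not depend on $t$, by Weil's formula for the index of a multiple of the norm form of $\bL$ \cite[Lemma 1.2]{JL70}.
\end{proof}

\subsection{Stationary Phase}

Put $\widetilde h_m(\chi)=\int_{S_m}\psi(-t)B^\st(t)\chi^{-1}(t)\ud^\times t$.

\begin{lemma}\label{lem:phase}
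Let $m\le c-2$ and let $\chi$ be unitary. Then $\widetilde h_m(\chi)\ll q^{-c/2}\,\id_{\cond(\chi)=c-m}$.
\end{lemma}

\begin{proof}
Put $k=c-m\ge2$ and $j=m-N=n-k$. Note that $N\ge2$. Write $\rho(tu)=\rho(t)\rho_m(u)$ for $t\in S_m$ and $u\in\vO^\times$, where $\rho_m$ is a character of order at most $2$. Use Lemma \ref{lem:key} (1) and substitute $t\mapsto t\varpi^{2j}/x^2$. The variables separate:
\[
|\widetilde h_m(\chi)|=q^{-\delta/2}\left|\int_{S_m}\rho(t)\chi^{-1}(t)\psi(-td\varpi^{2j})\ud^\times t\right|\cdot\left|\int_{x\in U,\ v(x)=j}f(x)\ud x\right|,
\]
where $f(x)=\varphi(x)\rho_m(1-dx^2)\chi^2(x)$. Since $td\varpi^{2j}\in S_k$, the first integral vanishes unless $\cond(\chi)=k$, and is then $\ll q^{-k/2}$. Assuming $\cond(\chi)=k$, we show that the second is $\ll q^{-(n+j)/2}$. This suffices, as $\delta+k+n+j=c$.

Choose $b'\in S_k$ with $\chi^2(1+y)=\psi(b'y)$ on $\vP^{k-1}$, and put
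\[
D(x)=\frac b{1-dx^2}+\frac{b'}x .
\]
Divide the domain into balls $X=x_0+\vP^{j+1}$. On each of them $w(x)\rho_m(1-dx^2)$ is constant. By \eqref{eq:shift}, $f(x+y)=f(x)\psi(D(x_0)y)$ for $x\in X$ and $y\in\vP^{n-1}\subset\vP^{j+1}$. So $\int_Xf=0$ unless $|D(x_0)|<q^n$. After clearing denominators this is a non-trivial congruence of degree at most $2$ for $\varpi^{-j}x_0$ modulo $\vP$. Hence at most two balls contribute.

Fix such a ball with $w(x_0)\ne0$. We have the identity
\[
x_0D'(x_0)+D(x_0)=b\,\frac{1+dx_0^2}{(1-dx_0^2)^2}.
\]
By \eqref{eq:w} the right side has absolute value $q^n$. Therefore $|D'(x_0)|=q^{n+j}$.

For a linear function $l$ with slope $a$ we have
\[
\frac{l(x+y+y')\,l(x)}{l(x+y)\,l(x+y')}=1-\frac{a^2yy'}{l(x+y)\,l(x+y')}.
\]
Let $x\in X$ and $y,y'\in\vP^{j+1}$ with $yy'\in\vP^{n+j-1}$. For $l(x)=x$, the value of $\chi^2$ on this quotient is $\psi(-b'yy'/x_0^2)$. For $l(x)=1+\theta x$, the value of $\beta$ on it is $\psi(2bdx_0yy'/(1-dx_0^2)^2)$, by \eqref{eq:b}. Hence
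\[
f(x+y+y')\overline{f(x+y')}=f(x+y)\overline{f(x)}\,\psi\bigl(D'(x_0)yy'\bigr).
\]
If $j+1\le v(y)\le n-2$, then $y'$ may run over $y^{-1}\vP^{n+j-1}\subset\vP^{j+1}$, on which the last factor is a non-trivial character. So $\int_Xf(x+y)\overline{f(x)}\ud x=0$ for such $y$, and
\[
\Bigl|\int_Xf\Bigr|^2=\int_{\vP^{n-1}}\int_Xf(x+y)\overline{f(x)}\ud x\ud y\le16\,q^{-n-j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:stable}
For unitary $\chi$ we have $\widetilde h^\st(\chi)\ll q^{-c/2}\,\id_{\cond(\chi)\le n}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:phase}, at most one $m\le c-2$ contributes, and then $\cond(\chi)=c-m\le n$. By Lemma \ref{lem:key} (2), the term $m=c-1$ is $\kappa q^{-m/2}$ times a Gauss integral in the variable $b^2/(4dt)\in S_1$. It is therefore $\ll q^{-c/2}\,\id_{\cond(\chi)\le1}$. For $m\ge c$ the same lemma gives $\widetilde h_m(\chi)\ll q^{-m/2}\,\id_{\cond(\chi)=0}$.
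\end{proof}

\section{Dual Weight Functions: Remaining Terms}

\subsection{Unstable Part}

By Lemma \ref{lem:coeff}, $B^\un=0$ if $N\ge2\ell$.

\begin{proposition}\label{prop:unstable}
Let $N<2\ell$. For unitary $\chi$ we have $\widetilde h^\un(\chi)\ll q^{-N}\Cond(\Pi)^2\,\id_{\cond(\chi)\le3\ell-2}$.
\end{proposition}

\begin{proof}
The characters in $B^\un$ have $N\le m<2\ell$ in \eqref{eq:Bj}. By Lemma \ref{lem:voronoi} (1) they occur only on the $S_j$ with $j\le3\max(\ell,m)-2m\le3\ell-2$. So $\psi(-t)B^\un(t)$ is invariant under $1+\vP^{3\ell-2}$, which gives the support condition.

For each $m$ there are fewer than $q^m$ characters, and each has $\sum_j|B_j(\xi)|\ll q^{-m}$. Hence $\widetilde h^\un(\chi)\ll2\ell-N\le q^{2\ell-N}$. This is the claim if $\cond(\Pi)\ge1$.

Now let $\cond(\Pi)=0$, so that $\ell=N=1$, and let $\cond(\chi)\le1$. We need the bound $O(q^{-1})$, which the term $\xi=\id$ already satisfies. Put $\mathbb F=\vO/\vP$ and $\psi_0(x)=\psi(x/\varpi)$. For a cubic \'etale $\mathbb F$-algebra $E$ and a character $\omega$ of $E^\times$, define
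\[
\Kl(E,\omega;a)=\sum_{z\in E^\times,\ \Nr z=a}\omega(z)\psi_0(\Tr z)\qquad(a\in\mathbb F^\times).
\]
Take $E=(\vO_\bL/\varpi\vO_\bL)\times\mathbb F$ and $\omega=(\beta,\chi^{-1})$, which is non-trivial. A character with $\cond(\xi)=1$ contributes
\[
A_2(\xi)\int_{S_1}\psi(-t)\xi\chi^{-1}(t)\ud^\times t\cdot\gamma(\half,\xi)^3
=\frac{C\,q^{-7/2}}{q-1}\sum_a\Kl(E,\omega;a)\xi(a)\cdot\overline{\sum_a\Kl(\mathbb F^3,\id;a)\xi(a)},
\]
where $C=\zeta\lambda\beta(\varpi)^{-1}\chi(-\varpi)$. This is seen by writing the three factors on the left as Gauss sums, using \eqref{eq:single} for the first. At $\xi=\id$ the right side is $O(q^{-3})$. Summing over $\xi$, we get
\begin{equation}\label{eq:corr}
\widetilde h^\un(\chi)=C\,q^{-7/2}\sum_a\Kl(E,\omega;a)\overline{\Kl(\mathbb F^3,\id;a)}+O(q^{-1}).
\end{equation}

We use the following theorem of Deligne and Katz \cite[7.8 and 7.18]{De77}, \cite[4.1.1, 7.4.1 and \S8.8]{Ka88}. Up to sign, $\Kl(E,\omega;\cdot)$ is the trace function of a lisse sheaf on $\mathbb G_m$ of rank $3$, pure of weight $2$. This sheaf is tame at $0$ and has all breaks equal to $1/3$ at $\infty$, so it is geometrically irreducible. Its monodromy at $0$ is unipotent if and only if $\omega$ is trivial.

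The two sheaves in \eqref{eq:corr} are thus not geometrically isomorphic. The tensor product of the first with the dual of the second has $H^0_c=H^2_c=0$. By the Euler characteristic formula, $\dim H^1_c$ is its Swan conductor at $\infty$, which is at most $9\cdot\frac13=3$. By the Riemann hypothesis \cite[3.3.1]{De80}, the sum in \eqref{eq:corr} has modulus at most $3q^{5/2}$.
\end{proof}

Propositions \ref{prop:stable} and \ref{prop:unstable}, with \eqref{eq:lower}, prove Theorem \ref{thm:main} (2).

\begin{remark}
A correlation like \eqref{eq:corr} appears, for split $\bL$, in \cite[Appendix A]{Wu25} in connection with an identity of Xi. Other sheaf-theoretic treatments of the case $c=2$ are in \cite{WX23,HPY25}.
\end{remark}

\subsection{Unramified Characters}

We have $\widetilde h(|\cdot|^s)=\sum_jb_jq^{-js}$, where
\begin{equation}\label{eq:bj}
b_j=\int_{S_j}\psi(-t)B(t)\ud^\times t=\zeta\sum_\xi\xi(-1)G_j(\xi)B_j(\xi).
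\end{equation}
Put $X=q^{-1/2-s}$ and $P=L(\half-s,\widetilde\Pi)^{-1}$, so that $\widetilde H=(1-X)P\,\widetilde h$. Here $P$ is a polynomial of degree at most $3$ in $q^{s-1/2}$ with bounded coefficients. Put $m_1=\max(c,2\ell)$, so that $q^{m_1}=\max(\Cond(\pi_0),\Cond(\Pi)^2)$. By \eqref{eq:lower} and Cauchy's inequality, Theorem \ref{thm:main} (3) follows from the next statement.

\begin{proposition}
The function $\widetilde H(|\cdot|^s)$ is entire. It is $O(1)$ on the circle $|s-\half|=1/\log q$, and $O(\ell)$ on the circle $|s+\half|=1/(m_1\log q)$.
\end{proposition}

\begin{proof}
Both $1-X$ and $P$ are bounded on these circles.

Let $b_j'$ be the part of \eqref{eq:bj} with $\xi\ne\id$. Only $\cond(\xi)=j$ occurs in it. So $b'_j=0$ for $j\le0$, and $b'_j\ll q^{-j/2}$ by \eqref{eq:Bj}. Lemma \ref{lem:phase} gives $b'_j=0$ for $2\ell\le j\le c-2$, and Lemma \ref{lem:key} gives $b'_j=\kappa q^{-j/2}$ for $j\ge m_1$. Hence $(1-X)\sum_jb_j'q^{-js}$ is a polynomial in $X$ of degree at most $m_1$ with $O(\ell)$ non-zero coefficients, all bounded. We have $|X|\le e/3<1$ on the first circle and $|X|^{m_1}\le e$ on the second. This gives the stated bounds for this part.

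The character $\xi=\id$ occurs only if $N=1$. With $Y=q^s$, it contributes $A_2(\id)T$ to $\widetilde h$, where $A_2(\id)\ll q^{-1}$ and
\[
T=\sum_{j\le0}g_{j+2}(\id)Y^{-j}-\frac{g_3(\id)}{q-1}Y^{-1}.
\]
The difference $T-Y^2\gamma(\half+s,\Pi)$ contains only negative powers of $Y$. The product $P\gamma(\half+s,\Pi)=\varepsilon(\half+s,\Pi)/L(\half+s,\Pi)$ contains no positive power of $Y$. So $PT$ involves only $Y^{-1},1,Y,Y^2$, with bounded coefficients, and it is $O(q)$ on both circles.
\end{proof}

\appendix

\section{Two Lower Bounds}\label{app}

This appendix justifies Remark \ref{rmk:compare}. It is not used in the proof of Theorem \ref{thm:main}.

\begin{proposition}
Let $\Pi$ be unramified and tempered, and let $\pi_0$ be supercuspidal with $c\ge3$. Let $W$ be any Whittaker function with $h\ge0$, $h(\pi_0)=1$ and $|\widetilde h(\chi)|\le R\,\id_{\cond(\chi)\le n}$ for all unitary $\chi$.
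\begin{enumerate}
\item We have $R\gg q^{\delta/2}$.
\item If $c/R$ exceeds a suitable absolute constant, then $|\widetilde H(0;-\half)|+|\widetilde H(1;-\half)|\gg c\,q^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A,B$ belong to $W$, and let $A^\circ$ belong to the test function $\sum_i\bj_{\pi_i}$ of \S\ref{sec:choice}. Norms are taken in $L^2(\F^\times,\mathrm d^\times y)$. Lemma \ref{lem:coeff} gives $\|A^\circ\|^2\ll q^{-N}$. For $\cond(\xi)=m\ge1$, Lemma \ref{lem:voronoi} gives $B_m(\xi)=\gamma(\half,\xi)^3A_{2m}(\xi)$.

(1) By positivity and the Cauchy--Schwarz inequality,
\[
1\le\sum_{i=0}^3h(\pi_i)=\sum_{m\ge N}\sum_{\cond(\xi)=m}A_{2m}(\xi)\overline{A^\circ_{2m}(\xi)}\ll\|B\|\,q^{-N/2}.
\]
Plancherel's formula on $\F^\times$, applied to \eqref{eq:weights}, gives $\|B\|^2\le R^2q^n$.

(2) We use the Bessel inversion formula $H=\int h(\pi)\bj_\pi\ud\mu(\pi)$, where $\mu$ is a positive multiple of the Plancherel measure (see \cite[\S1.2]{Wu23}). Since $W$ is smooth, $h$ is supported on representations of bounded conductor. The weight of $\bj_{\pi_0}$ is supported at $\pi_0$ and is at most $\|A^\circ\|^2$ there. Inversion for $\bj_{\pi_0}$ therefore gives $\mu(\{\pi_0\})\gg q^N$. Thus $I:=\int h\ud\mu\gg q^N$.

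Put $a_m=q^{m/2}b_m$. For $m\ge2$ there are $\zeta^{-2}q^m$ characters with $\cond(\xi)=m$, and \eqref{eq:bj} and \eqref{eq:bessel} give
\[
a_m=\zeta\sum_{\cond(\xi)=m}\gamma(\half,\xi)^2A_{2m}(\xi)=\int h(\pi)\,\zeta^2q^{-m}\sum_{\cond(\xi)=m}\gamma(\half,\xi)^2e(\pi,\xi)\ud\mu(\pi).
\]
Here $e(\pi,\xi)$ is the coefficient of $q^{-2ms}$ in $\gamma(\half+s,\pi\otimes\xi^{-1})$. It has modulus at most $1$, since this gamma factor is unimodular for $\Re s=0$. It equals $\gamma(\half,\xi)^{-2}$ for large $m$, by the proof of Lemma \ref{lem:voronoi} (2) applied to $\PGL_2$. So $|a_m|\le I$ for $m\ge2$, and $a_m=I$ for large $m$. Also $|a_m|\le Rq^{m/2}$ for all $m$, because the $b_m$ are Fourier coefficients of $\tau\mapsto\widetilde h(|\cdot|^{i\tau})$.

Now put $Z(z)=L(1-z,\widetilde\Pi)\widetilde H(|\cdot|^{z-1/2})=\sum_m(a_m-a_{m-1})q^{-mz}$. Summation by parts gives
\[
-\frac{Z'(0)}{\log q}=cI+\sum_{m\ge c}(I-a_m)-\sum_{m<c}a_m ,
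\]
whose real part is at least $cI-O(Rq^N)$. Since $L(1,\widetilde\Pi)$ and $L'(1,\widetilde\Pi)$ are bounded, (2) follows.
\end{proof}

\end{document}
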